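# A short proof of the art gallery theorem for piecewise-convex polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karavelas and Tsigaridas proved that a piecewise-convex curvilinear polygon with $n\ge2$ vertices can be guarded by $\lfloor 2n/3\rfloor$ of its vertices. We give a one-page proof from first principles. It rests on one observation: every point sees both ends of a diagonal or of a straight edge. We also give a short derivation of their $O(n\log n)$ time bound and, for completeness, an explicit example showing that the number of guards is optimal.

## 1. Introduction

Let $P$ be a compact plane region bounded by a Jordan curve. Suppose $n\ge 2$ points, the *vertices*, divide the curve into $n$ arcs, the *walls*. We call $P$ a *piecewise-convex polygon*, or a *gallery*, if:

* **(A)** each wall is a convex arc, meaning that every line meets it in at most two points or in a segment;
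* **(B)** each boundary point other than a vertex is the centre of a disc $D$ such that $D\cap P$ is convex.

This is the class defined in [1], with the tangent-line condition stated as local convexity, as in [3]. We assume neither smoothness nor general position.

Two points *see* each other if the segment joining them lies in $P$. A set *guards* $P$ if every point of $P$ sees one of its members. A *diagonal* is a segment that joins two vertices and otherwise lies in $\operatorname{int}P$. A diagonal may join the two ends of a curved wall.

**Theorem 1** (Karavelas and Tsigaridas [1]). *Every gallery with $n\ge2$ vertices is guarded by at most $\lfloor 2n/3\rfloor$ of its vertices. If the walls have constant complexity, such a set can be found in $O(n\log n)$ time and $O(n)$ space.*

### Previous work

Karavelas and Tsigaridas also showed that $\lfloor 4n/7\rfloor-1$ vertex guards are sometimes necessary. The journal version, with Tóth [2], raises this to the tight value $\lfloor 2n/3\rfloor$. Karavelas [3] treats edge and mobile guards using a constrained triangulation graph. For guards placed anywhere in $P$, Cano-Vila, Espinosa Longi and Urrutia [4] proved the bound $\lfloor 5n/8\rfloor$, and Cano, Tóth and Urrutia [5] proved the tight bound $\lceil n/2\rceil$.

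The proof of the upper bound in [1] has five stages:

1. Classify the regions between the walls and their chords, and take convex hulls of the vertices inside them.
2. Use these hulls to place auxiliary vertices on the walls, obtaining an inscribed polygon. A long case analysis bounds its size.
3. Triangulate this polygon with prescribed triangles of several types.
4. Three-colour the triangulation, following Fisk [6].
5. Replace auxiliary guards by original vertices, and check each type of triangle again.

According to [3], the paper [4] also indicates an alternative route to this bound. I know [4] only from its abstract and that account, so the detailed comparison here is with [1].

### What is new

The contribution is the proof. We cut along *arbitrary* diagonals until none remains. Lemma 3 shows that every point then sees two consecutive vertices of its piece, and we never need to know what the pieces look like. There are no auxiliary vertices, convex hulls, geodesics, triangulation or relocation of guards. Section 2 is the whole proof of the bound and uses only elementary convexity and plane topology.

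Section 3 carries out the cutting in linear time after one standard plane sweep. Section 4 gives the lower bound, for which no novelty is claimed.

Several ideas are borrowed. Three-colouring is Fisk's, and keeping the two smallest colour classes is from [1]. Lemma 3 strengthens the observation in [1, §6], made by rotating a ray, that every point sees some vertex. Growing a triangle until it touches the boundary is the classical way to find a diagonal in a polygon.

## 2. Proof of the bound

We first note that a line of sight cannot graze a wall.

**Lemma 2.** *Let $P$ be a gallery.*

*(a) A ray that reaches a non-vertex point $x\in\partial P$ through $\operatorname{int}P$ leaves $P$ immediately after $x$.*

*(b) An open segment in $P$ containing no vertex lies entirely in $\operatorname{int}P$ or entirely in $\partial P$. In particular, if its ends are vertices, its closure is a diagonal or a wall.*

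*Proof.* In a convex set, a point strictly between an interior point and another point of the set is interior. Applied to the set $D\cap P$ of (B), this gives (a). If the segment in (b) had both interior and boundary points, we could walk along it from an interior point to a first boundary point, contradicting (a). ∎

**Lemma 3.** *Every point $q$ of a gallery sees both ends of some diagonal or straight wall.*

*Proof.* The points with this property form a closed set, and $P$ is the closure of its interior. So we may assume that $q$ is interior and lies on no line through two vertices. Say that a ray from $q$ *hits* the first boundary point on it.

*Step 1: at least two vertices are hit.* Suppose a ray hits a non-vertex point $x$ of a wall $a$. Take a small open disc about $x$ that meets no other wall. The ray stays in $\operatorname{int}P$ until it has entered the disc, and by Lemma 2(a) it reaches the exterior of $P$ within the disc. All nearby rays do the same, so they also hit $a$.

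Now suppose at most one ray hits a vertex. The remaining rays form a connected family, so they all hit the same wall $a$. As $a$ is compact, *every* ray from $q$ meets $a$. Thus each line through $q$ meets $a$ on both sides of $q$ but not at $q$. By (A), it does so exactly once on each side. Radial projection from $q$ is therefore a continuous bijection, hence a homeomorphism, from $a$ onto a circle. This is impossible, since $a$ is an arc with two distinct ends.

*Step 2: two hit vertices are joined by a diagonal or a straight wall.* Choose distinct hit vertices $u,v$ with the angle $\angle uqv\in(0,\pi)$ as small as possible. Among the copies of the triangle $quv$ scaled about $q$, let $\Delta$ be the smallest that meets $\partial P$. Then $\Delta\subseteq P$. Every point of $\Delta\cap\partial P$ is hit and lies on the *base* of $\Delta$, the side opposite $q$.

By the choice of $u$ and $v$, the open base contains no vertex. By Lemma 2(b), it lies entirely in $\operatorname{int}P$ or entirely in $\partial P$. In either case an end of the base lies on $\partial P$. Since $u$ and $v$ are the first boundary points on their rays, the base is $uv$. By Lemma 2(b) again, $uv$ is a diagonal or a wall. ∎

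**Proposition 4.** *The vertices of a gallery can be coloured with three colours so that the ends of each wall have different colours and every point sees two vertices of different colours.*

*Proof.* We use induction on the number of diagonals. If there is none, take any proper 3-colouring of the boundary cycle. By Lemma 3, every point sees both ends of a wall.

Otherwise, cut $P$ along any diagonal $uv$. Both parts satisfy (A) and (B), have $uv$ as a wall, and have fewer diagonals than $P$. Colour them by induction. In each part $u$ and $v$ have different colours, so we can permute the colours of one part to make the two colourings agree on $u$ and $v$. Together they colour $P$ as required. ∎

Discard a largest colour class. At most $n-\lceil n/3\rceil=\lfloor 2n/3\rfloor$ vertices remain, and every point still sees one of them. **This proves the bound in Theorem 1.**

## 3. The algorithm

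We use the model of [1]: a real RAM on which elementary operations on walls, such as intersecting one with a line, take constant time.

It suffices to cut $P$ along diagonals into pieces that have no diagonals. The pieces form a tree under adjacency along cuts. We traverse this tree and colour each boundary cycle properly with three colours, greedily extending the two colours inherited across the cut. This takes linear time. By Lemma 3, every point then sees two colours.

To find the cuts, we adapt the trapezoid method of Fournier and Montuno [7] and the ear cutting of Toussaint and Avis [8].

### Cutting into pockets

After a small shear, found by sorting, the vertices have distinct $x$-coordinates. From each vertex draw vertical segments up and down through $\operatorname{int}P$, where possible, until they reach $\partial P$. Call these segments *doors*. No door ends at a second vertex.

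The doors divide $P$ into $O(n)$ closed *cells*. This is the usual vertical decomposition. The standard plane sweep [9], applied to the $O(n)$ monotone pieces of the walls, computes it in $O(n\log n)$ time and $O(n)$ space.

By Lemma 2(a), the intervals in which the sweep line meets $\operatorname{int}P$ split or merge only at vertices. So each cell has the form
$$\{(x,y): l\le x\le r,\ f(x)\le y\le g(x)\},$$
and contains no vertex with $l<x<r$. By (B), $f$ is convex and $g$ is concave. Hence each cell is convex and contains at most two vertices.

In each cell with two vertices, join them by a segment. Let $H$ be the resulting graph on all $n$ vertices. Its edges are diagonals or walls, by Lemma 2(b). Apart from its ends, an edge meets no door and no other edge. Cells adjacent along a door share that door's vertex, so $H$ is connected. Cut $P$ along the diagonals in $H$.

Call a piece a *pocket* if it has a distinguished wall, the *roof*, with two properties:

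* all other walls are straight;
* each *inner* vertex, meaning one that is not an end of the roof, has a door running through the interior of the piece to the roof.

**Lemma 5.** *Every piece $Q$ obtained in this way is a pocket.*

*Proof.* Suppose two walls of $Q$ meet at $v$ and both belong to $H$. They come from different cells, so a door leaves $v$ between them, inside $Q$. This door cannot meet $H$ again, so it ends on a wall of $Q$ that is not in $H$.

In particular, $Q$ has a wall not in $H$. It cannot have two, because a curve through $Q$ joining them would separate the vertices of $P$ without meeting the connected graph $H$. Take the unique such wall as the roof. ∎

### Cutting up a pocket

Call an inner vertex *convex* if its interior angle in the pocket is less than $\pi$.

**Lemma 6.** *Let $v$ be a convex inner vertex of a pocket $Q$, with neighbours $u$ and $w$. Either $Q$ is the triangle $uvw$, or $uw$ is a diagonal that cuts $Q$ into this triangle and a smaller pocket.*

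*Proof.* Let $\Gamma$ be the arc of $\partial Q$ from $w$ to $u$ that avoids $v$, including its ends. Let $\Delta$ be the smallest copy of the triangle $uvw$, scaled about $v$, that meets $\Gamma$. Then $\Delta\subseteq Q$.

Suppose the open base of $\Delta$ contains a vertex $z$. Then $vz$ is a diagonal, and it separates one of $u,w$, say $w$, from the roof. The door from $w$ to the roof must cross $vz$, and does so at an interior point of $\Delta$. It is moving away from the line $uw$, so it stays in $\Delta$ until it ends on the wall $uv$. This is a contradiction, as $uv$ is not the roof.

So the open base contains no vertex. As in Step 2 of Lemma 3, an end of the base lies on $\Gamma$. Hence the base is $uw$, and it is a wall or a diagonal. If it is a wall, $Q$ is the triangle.

Suppose it is a diagonal. No door runs along $uw$, and a door from a vertex other than $v$ that entered the triangle would end on $uv$ or $vw$. So the doors from the other inner vertices to the roof survive the cut. ∎

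Apply Lemma 6 until what remains of the pocket is a triangle or has no convex inner vertex. A triangle has no diagonal. Neither does a pocket without convex inner vertices. Indeed, on the side away from the roof, a diagonal would cut off an ordinary polygon. That polygon has at least three convex corners, and one of them is not an end of the diagonal.

Each cut removes one vertex from the pocket and changes only two angles. By keeping a list of the convex inner vertices, we process all pockets in $O(n)$ total time. Thus everything after the sweep takes linear time and space. **This completes the proof of Theorem 1.**

## 4. Tightness

The bound is known to be tight [2]. The following example makes the paper self-contained, and in particular gives the lower bound of [1].

**Proposition 7.** *For every $n\ge7$, some gallery with $n$ vertices needs $\lfloor 2n/3\rfloor$ vertex guards.*

*Proof.* Let $m=\lceil n/3\rceil$, and let $v_1,\dots,v_m$ be a regular polygon in counterclockwise order. For each $i$, use the affine coordinates in which
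$$v_{i-1}=(-L,0),\qquad v_i=(0,0),\qquad v_{i+1}=(0,L),$$
where $L$ is large. Add the vertices $w_i=(2,1)$ and $u_i=(1,2)$. Replace the side $v_{i-1}v_i$ by three polygonal walls, whose bends do not count as vertices:
$$v_{i-1}\to(0,-1)\to(4,1)\to w_i,\qquad w_i\to(2,5)\to u_i,\qquad u_i\to(1,3)\to v_i .$$
For large $L$ the new points cluster near $v_i$ and the resulting curve is simple. Each wall turns left and forms a convex quadrilateral or a triangle with its chord. So the curve bounds a gallery.

Consider the bends $(4,1)$, $(2,5)$ and $(1,3)$. Every ray from one of them leaves the gallery within a coordinate distance bounded independently of $L$. So these bends see no vertex outside the group $\{u_i,v_i,w_i\}$. Their interior angles exclude $u_i$, $v_i$ and $w_i$, respectively. Hence a set of vertex guards omits at most one vertex from each group.

To obtain exactly $n$ vertices, choose $3m-n\le2$ groups. In each, delete $u_i$ and join $w_i$ to $v_i$ by a straight wall. The bend $(4,1)$ still sees no vertex other than $v_i$ and $w_i$, so again at most one vertex of the group can be omitted. Therefore at least $n-m=\lfloor 2n/3\rfloor$ guards are needed. ∎

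The walls can be made smooth by rounding the bends slightly. Rounding only shrinks the gallery, and a vertex hidden from a bend is also hidden from all nearby points.
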